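\documentclass[12pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rng}{\mathrm{rng}}
\newcommand{\M}{\mathcal{M}}

\title{Natural Relative Categoricity without Cardinal Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walsh and Ebels-Duggan \cite{WED} proved that three properties of an abstraction
principle coincide: natural relative categoricity, injection invariance on abstracts,
and cardinality coarsening on abstracts. Their argument splits into cases according to
the sizes of a concept and of the universe, and it relies on the comparability of
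cardinals and on infinite cardinal addition, both obtained from a global well-order. We
give a short proof which needs none of this. Its one construction takes a bijection
between two concepts and defines three injections explicitly on the orbits of that
bijection. The proof applies as it stands in the original setting, and it shows in
addition that the theorem holds in second-order logic with no choice principles.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This note concerns the question of when an abstraction principle fixes the structure of
the objects it introduces. The model case is Hume's Principle, according to which two
concepts $X,Y$ receive the same number just when there is a bijection between them, in
symbols $X\approx Y$. Imagine, as Parsons \cite{Par90} did for arithmetic, two speakers
who accept the principle, each with a number operator of her own. They can translate
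between their vocabularies by pairing the number which the first assigns to a concept
with the number which the second assigns to it. Walsh showed that this pairing is an
isomorphism (\cite{Wal12} Proposition~14, p.~1687).

The same question can be put for any formula $E(X,Y)$ of pure second-order logic. Its
\emph{abstraction principle} governs an operator $\partial$ from concepts to objects:
\begin{equation}\label{eq:AE}
A[E]:\qquad \forall X,Y\;(\partial(X)=\partial(Y)\leftrightarrow E(X,Y)).
\end{equation}
The members of $\rng(\partial)$ are the \emph{abstracts}. Let $A^2[E]$ say that two
operators $\partial_1,\partial_2$ both obey (\ref{eq:AE}). Following \cite{WED}, call
$A[E]$ \emph{naturally relatively categorical} when $A^2[E]$ guarantees that
$\partial_1(X)\mapsto\partial_2(X)$ is an isomorphism between the two systems of
abstracts (see Definition~\ref{defn:nrc}).

Two further properties involve only one operator. Write $V$ for the universal concept
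and $\overline{g}(X)$ for the image of $X$ under a map $g$. Then $A[E]$ is
\emph{injection invariant on abstracts} when it proves
\begin{equation}\label{eq:II}
E(X,\overline{\iota}(X))\quad\text{for all $X\subseteq\rng(\partial)$ and all
injections $\iota:V\to V$,}
\end{equation}
and it is \emph{cardinality coarsening on abstracts} when it proves
\begin{equation}\label{eq:CC}
E(X,Y)\quad\text{for all $X\subseteq\rng(\partial)$ and all $Y\approx X$.}
\end{equation}
The main theorem of Walsh and Ebels-Duggan is the following.

\begin{thm}[\cite{WED} Theorem~1.1]\label{thm:main}
For each $E$, these conditions are equivalent:
\begin{enumerate}
\item $A[E]$ is naturally relatively categorical.
\item $A[E]$ is injection invariant on abstracts.
\item $A[E]$ is cardinality coarsening on abstracts.
\end{enumerate}
\end{thm}

\noindent Their background logic has full comprehension and two choice principles. We
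prove the theorem for that logic and, by the same argument, for the logics obtained by
omitting either or both of the choice principles. The theorem has an easier companion,
in which only surjective operators are considered.

\begin{thm}[\cite{WED} Theorem~1.2]\label{thm:surj}
Let $T$ be $A[E]$ together with the axiom $\rng(\partial)=V$. These conditions are
equivalent:
\begin{enumerate}
\item $A[E]$ is surjectively relatively categorical.
\item $T$ proves that $E(X,\overline{\pi}(X))$ for all $X$ and all bijections
$\pi:V\to V$.
\item $T$ proves that $E(X,Y)$ whenever $X\approx Y$ and
$V\setminus X\approx V\setminus Y$.
\end{enumerate}
\end{thm}

What makes Theorem~\ref{thm:main} non-trivial is that a bijection $X\to Y$ need not
extend to an injection $V\to V$. The proof in \cite{WED} \S4 meets this obstacle twice.
To pass from (2) to (1), it uses the comparability of cardinals to split into two cases.
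To pass from (2) to (3), it splits into three. When $X\approx V$, it uses the
Schr\"oder--Bernstein theorem to replace $\partial$ by a surjective operator. When $X$
is smaller and $V$ is finite, it uses comparability again, with two subcases. When $X$
is smaller and $V$ is infinite, it uses the law that an infinite sum of two cardinals is
their maximum. Comparability and the law of sums are in turn derived from a global
well-order by transfinite methods. Later, Ebels-Duggan \cite{ED19} removed the word
``naturally'' from the theorem, by means of a classification of equivalence relations.
That work also assumes comparability and the laws of infinite cardinal arithmetic.

Our proof rests on the observation that nothing large has to be compared. A bijection
$X\to Y$ divides the universe into orbits, and within one orbit the complements of $X$
and of $Y$ have at most one element each. Working an orbit at a time, one can write down
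two injections of $V$ which carry $X$ and $Y$ to a \emph{common} image, and a
relabelling of the abstracts after which $Y$ consists of abstracts. This takes us from
(2) to (3), whatever the sizes of $X$ and $V$. Since (3) gives (1) at once, no separate
argument from (2) to (1) is required.

The ingredients have well-known sources. The preliminaries in
\S\S\ref{sec:logic}--\ref{sec:natural}, the step from (1) to (2), and the idea of
changing the operator come from \cite{WED}. The step from (3) to (1) is the reasoning
behind Walsh's result and behind a related theorem of Fine (\cite{Fin02} p.~126).
Defining a map orbit by orbit is the method of K\"onig's proof of the
Schr\"oder--Bernstein theorem (\cite{Kon06}, cf.\ \cite{DC} \S4), and matching the two
ends of an orbit is the usual way to subtract without choice (cf.\ \cite{DC} \S7). Thus
part~(a) of our Lemma~\ref{lem:maps} is a variant of Schr\"oder--Bernstein, and part~(b)
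is a close relative of the subtraction laws in Tarski \cite{Tar49} (cf.\ \cite{DQ}
\S6.1). What we add is the reduction of Theorem~\ref{thm:main} to these two statements,
which we prove directly.

In \S\ref{sec:logic} we fix the logic, and in \S\ref{sec:natural} we define relative
categoricity precisely. Both theorems are proved in \S\ref{sec:proof}. An example
follows in \S\ref{sec:example} and some closing remarks in \S\ref{sec:concl}. Apart from
the completeness theorem, no result is assumed from the literature.

\section{The Second-Order Setting}\label{sec:logic}

The signature $L_0$ has a sort of objects, a sort of $n$-ary relations for each
$n\geq1$, and symbols for predication. \emph{Concepts} are unary relations. We use
Henkin structures $\M=(M,S_1[M],S_2[M],\ldots)$, where $S_n[M]\subseteq P(M^n)$. Every
theory includes \emph{full comprehension}: each formula of its signature, with any
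parameters, defines a relation. When we argue in a structure, ``concept'' means a member
of $S_1[M]$, and a map between objects is required to have its graph in $S_2[M]$.

The two choice principles of \cite{WED} are the schema
\[
\mathtt{AC}:\qquad \forall\vec x\,\exists S\,\varphi(S,\vec x)\rightarrow
\exists R\,\forall\vec x\,\varphi(\{\vec y:R(\vec x,\vec y)\},\vec x)
\]
and the principle $\mathtt{GC}$, which says that an additional symbol $<$ linearly
orders the objects so that every non-empty definable collection has a least member.
Parameters are again allowed. The reader may adopt both, one, or neither of these, and
we keep that decision fixed. If $\mathtt{GC}$ is adopted, then $<$ counts as part
of~$\M$.

From now on $E(X,Y)$ is an $L_0$-formula with just the displayed free variables, and
$A[E]$ and $A^2[E]$ include the background logic. By the completeness theorem for Henkin
semantics (\cite{End01} Chapter~4), a sentence is provable in such a theory exactly when
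it holds in all of its models. In every model of $A[E]$, the relation $E$ is an
equivalence relation, by (\ref{eq:AE}). We shall need one way of obtaining new models
from old.

\begin{prop}\label{prop:relabel}
Let $(\M,\partial)\models A[E]$, and let $g:\rng(\partial)\to V$ be an injection. Then
$(\M,g\circ\partial)\models A[E]$ and $(\M,\partial,g\circ\partial)\models A^2[E]$.
\end{prop}

\begin{proof}
As $g$ is injective, $g\circ\partial$ obeys (\ref{eq:AE}). As $g\circ\partial$ is
definable from $\partial$ and the parameter $g$, any instance of a background schema
which mentions it is equivalent to an instance which holds in $(\M,\partial)$.
\end{proof}

\section{The Natural Bijection and Isomorphism}\label{sec:natural}

Let $(\M,\partial_1,\partial_2)\models A^2[E]$. The equations
$\partial_1(X)=\partial_1(Y)$ and $\partial_2(X)=\partial_2(Y)$ are each equivalent to
$E(X,Y)$. So the rule
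\begin{equation}\label{eq:Gamma}
\Gamma(\partial_1(X))=\partial_2(X)
\end{equation}
defines a bijection $\Gamma:\rng(\partial_1)\to\rng(\partial_2)$, whose graph exists by
comprehension. This is the \emph{natural bijection}. The \emph{induced structure} $\M_i$
consists of the objects in $\rng(\partial_i)$, the relations of $\M$ which hold only
among these objects, and the restriction of $\partial_i$ to subconcepts of
$\rng(\partial_i)$. It does not carry the order $<$. We let $\Gamma$ act on the
relations of $\M_1$ by taking images.

\begin{defn}\label{defn:nrc}
$A[E]$ is \emph{naturally relatively categorical} if $\Gamma$ is an isomorphism from
$\M_1$ to $\M_2$ in every model of $A^2[E]$. It is \emph{surjectively relatively
categorical} if this is so in every model of $A^2[E]$ with
$\rng(\partial_1)=\rng(\partial_2)=V$.
\end{defn}

\begin{prop}\label{prop:iso}
In a model of $A^2[E]$, the natural bijection is an isomorphism if and only if
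$E(X,\overline{\Gamma}(X))$ holds for all $X\subseteq\rng(\partial_1)$.
\end{prop}

\begin{proof}
Images under $\Gamma$ and $\Gamma^{-1}$ exist by comprehension, so $\Gamma$ is bijective
on every sort, and it preserves predication in both directions. It is therefore an
isomorphism just when $\Gamma(\partial_1(X))=\partial_2(\overline{\Gamma}(X))$ for all
$X\subseteq\rng(\partial_1)$. The left side is $\partial_2(X)$, so this equation is
equivalent to $E(X,\overline{\Gamma}(X))$.
\end{proof}

\section{Orbits and the Equivalent Characterizations}\label{sec:proof}

Let $f:X\to Y$ be a bijection between concepts, in any model of comprehension. Call a
concept $C$ \emph{invariant} if $x\in C\leftrightarrow f(x)\in C$ for all $x\in X$.
Write $u\sim v$ when $u$ and $v$ belong to the same invariant concepts. This is an
equivalence relation on $V$, and we call its classes \emph{orbits}. Since $x\sim f(x)$
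for all $x\in X$, the map $f$ restricts to a bijection $K\cap X\to K\cap Y$ for each
orbit $K$.

One may picture an orbit as a path or cycle of arrows $x\mapsto f(x)$. The first lemma
then says that an orbit has at most one end and at most one beginning.

\begin{lem}\label{lem:ends}
Each orbit $K$ has at most one member outside $X$, and at most one member outside $Y$.
\end{lem}

\begin{proof}
Suppose $b\in K\setminus X$. By comprehension, let $C$ be the intersection of all
concepts which contain $b$ and are closed under the partial map $f^{-1}$. Then
\[
C=\{b\}\cup\{x\in X:f(x)\in C\},
\]
because the right side is included in $C$, is therefore closed under $f^{-1}$, and
contains $b$. Since $b\notin X$, this equation shows that $C$ is invariant. Hence
$K\subseteq C\subseteq\{b\}\cup X$. For the second claim, apply the first to $f^{-1}$,
which has the same orbits.
\end{proof}

\begin{lem}\label{lem:maps}
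Suppose that $X\approx Y$.
\begin{enumerate}
\item[(a)] For each $D\supseteq X$ there is an injection $\gamma:D\to V$ with
$Y\subseteq\overline{\gamma}(D)$.
\item[(b)] There are injections $\iota,\kappa:V\to V$ with
$\overline{\iota}(X)=\overline{\kappa}(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a bijection $f:X\to Y$. Our maps will keep every point within its orbit, so it is
enough to define them and check their properties on a single orbit $K$.

(a) If $K\subseteq D$, let $\gamma$ be the identity on $K$. Otherwise the only point of
$K$ outside $X$ is also outside $D$. Then $K\cap D=K\cap X$, and we let $\gamma=f$
there. Either way $\gamma$ is injective on $K\cap D$ and its image includes $K\cap Y$.

(b) If $K\subseteq Y$, let $\iota$ be the identity and let $\kappa=f^{-1}$ on $K$. Both
are injective, and
\[
\overline{\iota}(K\cap X)=K\cap X=\overline{\kappa}(K\cap Y).
\]
Otherwise $K$ has exactly one point $a$ outside $Y$. Let $\kappa$ be the identity on
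$K$. Let $\iota$ agree with $f$ on $K\cap X$ and send the remaining point of $K$, if
there is one, to $a$. Then $\iota$ is injective, since $a$ is not a value of $f$, and
\[
\overline{\iota}(K\cap X)=K\cap Y=\overline{\kappa}(K\cap Y).
\]

These rules specify the value of each map at a point $v$ uniquely, by one formula in $v$
and the parameters $f,X,Y,D$. So the three maps exist by comprehension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Rightarrow(2)$. Let $(\M,\partial)\models A[E]$ and let $\iota:V\to V$ be an
injection. By Proposition~\ref{prop:relabel}, $(\M,\partial,\iota\circ\partial)$ is a
model of $A^2[E]$. Its natural bijection is the restriction of $\iota$ to
$\rng(\partial)$, so (1) and Proposition~\ref{prop:iso} give (\ref{eq:II}).

$(2)\Rightarrow(3)$. Let $(\M,\partial)\models A[E]$, let $X\subseteq\rng(\partial)$,
and let $Y\approx X$. Take $\gamma,\iota,\kappa$ from Lemma~\ref{lem:maps}, with
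$D=\rng(\partial)$. Then $Y\subseteq\rng(\gamma\circ\partial)$, and
$(\M,\gamma\circ\partial)\models A[E]$ by Proposition~\ref{prop:relabel}. The formula
$E$ mentions no operator, so it defines the same equivalence relation in both models.
Applying (\ref{eq:II}) once to $\partial$ and once to $\gamma\circ\partial$, we get
\[
E(X,\overline{\iota}(X))\qquad\text{and}\qquad E(Y,\overline{\kappa}(Y)).
\]
Since $\overline{\iota}(X)=\overline{\kappa}(Y)$, it follows that $E(X,Y)$.

$(3)\Rightarrow(1)$. In a model of $A^2[E]$, each $X\subseteq\rng(\partial_1)$ satisfies
$X\approx\overline{\Gamma}(X)$. So $E(X,\overline{\Gamma}(X))$ holds by (\ref{eq:CC})
for $\partial_1$, and Proposition~\ref{prop:iso} applies.
\end{proof}

The companion theorem needs neither lemma. We include its proof, which is essentially
that of \cite{WED}, for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:surj}]
$(1)\Rightarrow(2)$. If $\partial$ is surjective and $\pi:V\to V$ is a bijection, then
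$\pi\circ\partial$ is surjective, and the natural bijection of
$(\M,\partial,\pi\circ\partial)$ is $\pi$. Apply Propositions~\ref{prop:relabel}
and~\ref{prop:iso}.

$(2)\Rightarrow(3)$. The union of bijections $X\to Y$ and
$V\setminus X\to V\setminus Y$ is a bijection $\pi:V\to V$ with $\overline{\pi}(X)=Y$.

$(3)\Rightarrow(1)$. When both operators are surjective, $\Gamma$ permutes $V$. So any
$X$ is equinumerous with $\overline{\Gamma}(X)$, and likewise for their complements.
Hence $E(X,\overline{\Gamma}(X))$, and Proposition~\ref{prop:iso} applies.
\end{proof}

\section{An Example}\label{sec:example}

One might hope to shorten the proof further by dropping $\gamma$ and deriving
(\ref{eq:CC}) from (\ref{eq:II}) for one and the same operator. This is impossible. Take
the following relation, which occurs as an auxiliary formula in \cite{WED} \S4:
\[
E(X,Y)\;\equiv\;X\approx Y\wedge(X=V\leftrightarrow Y=V).
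\]
Let the objects be the natural numbers, with all relations on them present. Put
$\partial(V)=1$, put $\partial(X)=2$ for every other infinite $X$, and put
$\partial(X)=n+3$ when $X$ has $n$ elements. This is a model of $A[E]$ with
$\rng(\partial)=V\setminus\{0\}$. It satisfies (\ref{eq:II}), since an injection
$V\to V$ cannot carry a proper subconcept onto $V$. But (\ref{eq:CC}) fails for
$X=\rng(\partial)$ and $Y=V$.

Now run the proof on the bijection $f(n)=n-1$ from $X$ to $Y$. There is a single orbit,
\[
\cdots\mapsto3\mapsto2\mapsto1\mapsto0,
\]
and Lemma~\ref{lem:maps} returns $\gamma(n)=n-1$, $\iota(n)=n$ and $\kappa(n)=n+1$. The
operator $\gamma\circ\partial$ is surjective, and for this operator (\ref{eq:II}) does
fail, as $V$ and $\kappa$ witness.

\section{Conclusions}\label{sec:concl}

Theorem~\ref{thm:main} has been simplified in two independent ways. The first is its
reduction to Lemma~\ref{lem:maps}, which removes cardinal addition and the distinction
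between finite and infinite universes. This is a saving even for a reader who takes
comparability and Schr\"oder--Bernstein for granted, since for that reader the lemma is
immediate. For (a), compare $D\setminus X$ with $V\setminus Y$: either $f$ extends to an
injection $D\to V$, or $f^{-1}$ extends to an injection $V\to D$, whence $D\approx V$.
For (b), compare $V\setminus X$ with $V\setminus Y$: one of $f$ and $f^{-1}$ extends to
an injection $V\to V$, and the identity serves as the other map.

The second is the proof of the lemma by orbits, which dispenses with comparability and
Schr\"oder--Bernstein as well. The characterization of natural relative categoricity
thus depends only on comprehension, the principle already used to obtain the natural
bijection. We make no such claim for the analysis of particular abstraction principles
in \cite{WED}, or for the extension of the theorem in \cite{ED19}.

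\end{document}
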